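\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ob}[1]{\mathsf{#1}}
\newcommand{\AOB}{\mathcal{AOB}}
\newcommand{\GOB}{\mathcal{GOB}}
\newcommand{\OB}{\mathcal{OB}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Bases for oriented Brauer categories]{A short proof of the basis
theorem for affine and cyclotomic oriented Brauer categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

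\begin{abstract}
Brundan, Comes, Nash and Reynolds found bases for the morphism spaces of the
affine oriented Brauer category and of its cyclotomic quotients. We give a
short proof of their theorem over an arbitrary commutative ring. The affine
case is read off from the Poincar\'e--Birkhoff--Witt theorem for
$\mathfrak{gl}_n$. The cyclotomic case then follows from the identity
$xf(x)=f(x)x$ and the interchange law.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $\kk$ and a monic polynomial $f(u)\in\kk[u]$ of degree
$\ell\geq 1$. This article concerns two $\kk$-linear categories introduced by
Brundan, Comes, Nash and Reynolds \cite{BCNR}: the {\em affine oriented Brauer
category} $\AOB$, and its {\em cyclotomic quotient} $\OB^f$. The main result of
\cite{BCNR} gives bases of diagrams for the morphism spaces of both categories
when $\kk$ is an integral domain. Our aim is to prove this result more simply.
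The hypothesis on $\kk$ will not be needed.

The difficulty is linear independence. In \cite{BCNR} it is proved first for
$\OB^f$. The proof constructs a family of representations suggested by finite
$W$-algebras, verifies the relations on them, computes the scalars by which the
bubbles act, and shows that these scalars are Zariski dense. For the Clifford
analogue of $\AOB$, Brundan, Comes and Kujawa \cite{BCK} proceed in the
opposite order. They prove the affine theorem using a generic Verma
supermodule, and deduce the cyclotomic theorem in \cite[\S8]{BCK} with the help
of a second polynomial attached to the downward strand, identities between
bubbles, and the basis theorem for cyclotomic Sergeev superalgebras. Another
proof of that cyclotomic theorem, using representations, is in \cite{GRSS}.
Brundan, Savage and Webster \cite{BSW1,BSW2} prove basis theorems for
Heisenberg categories, which include $\AOB$, by combining a categorical
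comultiplication with actions coming from cyclotomic Hecke algebras and their
generalizations. Finally, Alleaume \cite{Al} approaches $\AOB$ by rewriting.
See \cite{BS} for a reservation about that argument, and for rewriting proofs
in the unoriented setting.

We follow the order of \cite{BCK}. Our affine argument is a variant of the
leading term method used there, with the regular module in place of a Verma
module. The new ingredient is the passage to $\OB^f$, which is
Lemma~\ref{key}. It uses no representation of $\OB^f$, no evaluation of bubbles
or curls, and no result about cyclotomic Hecke algebras, and it works directly
for the given $f$ and $\kk$. It produces a spanning set for the cyclotomic
ideal whose members have distinct leading terms. That general strategy is
familiar from Gr\"obner bases and the diamond lemma \cite{Be}, and from the
treatment of cyclotomic Hecke algebras in \cite[\S7.5]{Kl}.

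We quote two classical results: the Poincar\'e--Birkhoff--Witt theorem for
$\mathfrak{gl}_n(\Q)$, and the coherence theorem of Kelly and Laplaza
\cite{KL}. The latter takes the place of Turaev's presentation of the tangle
category in \cite{BCNR}. No result of \cite{BCNR} is assumed. We now give the
definitions and the precise statements.

\subsection*{\boldmath The category $\AOB$}
We write tensor products by juxtaposition, and use the same symbol for an
object and its identity morphism. The strict $\kk$-linear monoidal category
$\AOB$ has generating objects $\up,\down$ and generating morphisms
$$
c:\varnothing\to\up\down,\quad d:\down\up\to\varnothing,\quad
s:\up\up\to\up\up,\quad t:\up\down\to\down\up,\quad x:\up\to\up.
$$
The relations are
\begin{gather}
(\up d)\circ(c\up)=\up,\qquad (d\down)\circ(\down c)=\down,\label{zigzag}\\
s^2=\up\up,\qquad
(s\up)\circ(\up s)\circ(s\up)=(\up s)\circ(s\up)\circ(\up s),\label{coxeter}\\
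t\text{ is invertible, with }
t^{-1}=(d\up\down)\circ(\down s\down)\circ(\down\up c),\label{inverse}\\
(\up x)\circ s=s\circ(x\up)+\up\up.\label{hecke}
\end{gather}

Let $\ob a,\ob b$ be words in $\up,\down$. A {\em diagram} of type
$\ob a\to\ob b$ is a formal composite, with source $\ob a$ and target $\ob b$,
of {\em layers} $\ob v\,g\,\ob w$, where $\ob v,\ob w$ are words and
$g\in\{c,d,s,t,x\}$. It is drawn from bottom to top, with $c$ a cup, $d$ a cap,
$s$ and $t$ crossings, and $x$ a dot. The picture consists of oriented
{\em strands}. The closed ones are {\em bubbles}. The others start at an $\up$
of $\ob a$ or a $\down$ of $\ob b$, and end at a $\down$ of $\ob a$ or an $\up$
of $\ob b$.

The {\em shape} of a diagram is the underlying abstract oriented $1$-manifold
with its dots and its labelled endpoints. Thus a shape consists of a matching
of starting points with end points, a number of dots for each matched pair, and
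a finite multiset recording the numbers of dots on the bubbles. Every shape
comes from a diagram. The {\em degree} of a diagram or shape is its total
number of dots.

\begin{theorem}\label{affine}
For each shape $S$ of type $\ob a\to\ob b$, choose any diagram $D_S$ of shape
$S$. The morphisms $D_S$ form a $\kk$-basis of $\Hom_{\AOB}(\ob a,\ob b)$.
\end{theorem}

In \cite{BCNR}, a diagram is called {\em normally ordered} if its bubbles are
uncrossed clockwise circles in the leftmost region, and on every other strand
the dots come after all of the crossings. Such diagrams are considered up to
deformations in which no dot passes through a crossing. These deformations can
redraw the undotted part and rearrange the bubbles at will, so there is exactly
one equivalence class of each shape. Taking the $D_S$ to be normally ordered
therefore gives \cite[Theorem 1.2]{BCNR}.

\subsection*{\boldmath The category $\OB^f$}
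Let $\I$ be the right tensor ideal of $\AOB$ generated by $f(x)$. Explicitly,
$\I(\ob a,\ob b)$ is spanned by the morphisms
\begin{equation}\label{idealdef}
h\circ(f(x)\,\ob w)\circ h'
\qquad(\ob w\text{ a word},\ h':\ob a\to\up\ob w,\ h:\up\ob w\to\ob b).
\end{equation}
Then $\OB^f:=\AOB/\I$. Call a shape {\em reduced} if each of its strands,
bubbles included, has fewer than $\ell$ dots.

\begin{theorem}\label{cyclotomic}
For each reduced shape $S$ of type $\ob a\to\ob b$, choose any diagram $D_S$ of
shape $S$. The images of the $D_S$ form a $\kk$-basis of
$\Hom_{\OB^f}(\ob a,\ob b)$.
\end{theorem}

For normally ordered $D_S$, this is \cite[Theorem 1.5]{BCNR}.

\section{Preliminaries}

\subsection{Symmetry and duality}
A {\em symmetry} on a strict monoidal category is a family of morphisms
$\sigma_{\ob a,\ob b}:\ob a\ob b\to\ob b\ob a$, natural in $\ob a$ and $\ob b$,
such that $\sigma_{\ob b,\ob a}=\sigma_{\ob a,\ob b}^{-1}$ and
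\begin{equation}\label{hexagon}
\sigma_{\ob a\ob b,\ob w}
=(\sigma_{\ob a,\ob w}\,\ob b)\circ(\ob a\,\sigma_{\ob b,\ob w}),
\qquad
\sigma_{\ob w,\ob a\ob b}
=(\ob a\,\sigma_{\ob w,\ob b})\circ(\sigma_{\ob w,\ob a}\,\ob b).
\end{equation}
We use the standard coherence theorem for symmetric categories with duals in
the following form.

\begin{theorem}[Kelly--Laplaza]\label{coherence}
In a strict monoidal category with symmetry $\sigma$, let $\up,\down$ be
objects, let $c,d$ be morphisms satisfying \eqref{zigzag}, and let $x$ be any
endomorphism of $\up$. Put $s:=\sigma_{\up,\up}$ and $t:=\sigma_{\up,\down}$.
Then diagrams of the same shape define the same morphism.
\end{theorem}

This follows from the description in \cite{KL} of the free compact closed
category on a category, applied to the category freely generated by one
endomorphism; see also \cite[\S4.8]{Se}.

\subsection{Filtrations}
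Let $F_r=F_r(\ob a,\ob b)$ be the span in $\Hom_{\AOB}(\ob a,\ob b)$ of the
diagrams of degree at most $r$; it is zero for $r<0$. This filtration is
exhaustive and is compatible with composition and tensor product. So there is a
monoidal category $\gr\AOB$ with morphism spaces $\bigoplus_r F_r/F_{r-1}$. It
is generated by the classes of $c,d,s,t$ in degree zero and of $x$ in degree
one. These satisfy \eqref{zigzag}--\eqref{inverse} and
\begin{equation}\label{graded}
(\up x)\circ s=s\circ(x\up).
\end{equation}

\section{Oriented Brauer categories}

\subsection{The associated graded category}
We first check that Theorem~\ref{coherence} applies to $\gr\AOB$.

\begin{lemma}\label{symmetric}
The category $\gr\AOB$ has a symmetry with $\sigma_{\up,\up}=s$ and
$\sigma_{\up,\down}=t$.
\end{lemma}

\begin{proof}
Put $\sigma_{\down,\up}:=t^{-1}$ and
$\sigma_{\down,\down}:=(d\down\down)\circ(\down t^{-1}\down)\circ(\down\down c)$.
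By \eqref{inverse}, the latter is the dual of the morphism $s$, so it is an
involution. For arbitrary words, let $\sigma_{\ob a,\ob b}$ be the rectangular
grid of these four crossings. Then \eqref{hexagon} holds and
$\sigma_{\ob b,\ob a}=\sigma_{\ob a,\ob b}^{-1}$.

We claim that $\sigma_{\ob b,\up}\circ(g\up)=(\up g)\circ\sigma_{\ob a,\up}$
for every $g:\ob a\to\ob b$. The morphisms $g$ with this property are closed
under linear combinations, composition, tensor products and inverses, so it is
enough to consider $s,x,c,d$. For $s$ and $x$, the claim is the braid relation
and \eqref{graded}, respectively. Next, \eqref{zigzag} and \eqref{inverse} give
$$
(\up t^{-1})\circ(c\up)=(s\down)\circ(\up c),\qquad
(\up d)\circ(t^{-1}\up)=(d\up)\circ(\down s).
$$
Composing the first identity on the left with $s\down$, and the second on the
right with $\down s$, gives the claim for $c$ and $d$.

Thus $\sigma_{\ob a,\up}$ is natural in $\ob a$. We also have
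$$
\sigma_{\down,\ob a}
=(d\,\ob a\down)\circ(\down\sigma_{\ob a,\up}\down)\circ(\down\ob a\,c).
$$
This is true by definition when $\ob a$ is a letter, and it extends to words by
\eqref{hexagon} and \eqref{zigzag}. Hence $\sigma_{\down,\ob a}$ and its inverse
$\sigma_{\ob a,\down}$ are natural in $\ob a$. By \eqref{hexagon}, every
$\sigma_{\ob a,\ob b}$ is natural in $\ob a$, and naturality in $\ob b$ follows
on taking inverses.
\end{proof}

\begin{corollary}\label{straighten}
Two diagrams of the same shape, of degree $r$, are congruent in $\AOB$ modulo
$F_{r-1}$. Consequently, if one diagram $D_S$ of each shape is chosen, then
those of degree at most $r$ span $F_r$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{coherence} in $\gr\AOB$, then use induction on $r$.
\end{proof}

\subsection{The cyclotomic ideal}\label{idealsec}
Fix words $\ob a,\ob b$. For $p\in\kk[u]$, let
$c_p:=(p(x)\down)\circ c:\varnothing\to\up\down$. Define
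$$
\phi:\Hom_{\AOB}(\up\down\ob a,\ob b)\to\Hom_{\AOB}(\ob a,\ob b),
\qquad g\mapsto g\circ(c_f\,\ob a).
$$
The image of $\phi$ is $\I(\ob a,\ob b)$. Indeed, $c_f\,\ob a$ lies in $\I$.
Conversely, $f(x)=(\up d)\circ(c_f\up)$, so the morphism \eqref{idealdef} is
equal to $\phi\big(h\circ(\up d\,\ob w)\circ(\up\down h')\big)$. Hence
$\I(\ob a,\ob b)$ is the increasing union of the submodules
$$
I_r:=\phi\big(F_{r-\ell}(\up\down\ob a,\ob b)\big),
$$
which are zero for $r<\ell$. For a diagram $G$ of type $\up\down\ob a\to\ob b$,
let $\overline G$ be the diagram $G\circ(c_{u^\ell}\,\ob a)$. As $f$ is monic,
\begin{equation}\label{leading}
\phi(G)\equiv\overline G\pmod{F_{r-1}},\qquad\text{where }r=\deg\overline G.
\end{equation}

A {\em run} in a shape $S$ is a sequence of distinct dots that are met
consecutively along one strand. Given a run $\alpha$ in a shape $S$ of type
$\ob a\to\ob b$, cut out an open arc going from just before its first dot to
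just after its last. This creates a new starting point and a new end point.
Labelling them $\up$ and $\down$, we get a shape $S\setminus\alpha$ of type
$\up\down\ob a\to\ob b$. Passing from $G$ to $\overline G$ glues in an arc with
$\ell$ dots. So $\overline G$ has shape $S$ if and only if $G$ has shape
$S\setminus\alpha$ for some run $\alpha$ of length $\ell$ in $S$. In particular,
the shapes of the diagrams $\overline G$ are exactly the non-reduced shapes.

The next lemma says that it does not matter where we cut. Note that the
congruence is modulo $I_{r-1}$, and not merely modulo $F_{r-1}$.

\begin{lemma}\label{key}
If $\overline G$ and $\overline{G'}$ have the same shape $S$, of degree $r$,
then $\phi(G)\equiv\phi(G')\pmod{I_{r-1}}$.
\end{lemma}

\begin{proof}
For a run $\alpha$ of length $\ell$ in $S$, let $[\alpha]\in I_r/I_{r-1}$ be the
class of $\phi(K)$, where $K$ is any diagram of shape $S\setminus\alpha$. This
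is well defined, since $K$ is unique modulo $F_{r-\ell-1}$ by
Corollary~\ref{straighten}. We must show that $[\alpha]=[\beta]$ for any two
such runs.

{\em Case 1: $\alpha$ and $\beta$ lie on the same strand.}
If this strand has exactly $\ell$ dots, then the runs coincide or differ by
rotating a bubble, so $S\setminus\alpha=S\setminus\beta$. Otherwise, moving one
dot at a time, we may assume that $\alpha$ and $\beta$ are the first and the last
$\ell$ dots of a run $\gamma$ of length $\ell+1$. Let $H$ be a diagram of shape
$S\setminus\gamma$, and let $x':=(d\down)\circ(\down x\down)\circ(\down c)$ be
the downward strand with one dot. The diagrams $H\circ(x\down\ob a)$ and
$H\circ(\up x'\ob a)$ have shapes $S\setminus\alpha$ and $S\setminus\beta$. By
\eqref{zigzag} we have $(\up x')\circ c=(x\down)\circ c$. Since $xf(x)=f(x)x$,
it follows that
$$
\phi\big(H\circ(x\down\ob a)\big)=H\circ(c_{uf}\,\ob a)
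=\phi\big(H\circ(\up x'\ob a)\big).
$$

{\em Case 2: $\alpha$ and $\beta$ lie on different strands.}
Cut out both runs, and let $H:\up\down\up\down\ob a\to\ob b$ be a diagram of the
resulting shape, with the first pair $\up\down$ coming from $\alpha$ and the
second from $\beta$. The diagrams $H\circ(\up\down\,c_{u^\ell}\,\ob a)$ and
$H\circ(c_{u^\ell}\,\up\down\ob a)$ have shapes $S\setminus\alpha$ and
$S\setminus\beta$. Replacing $c_{u^\ell}$ by $c_f$ changes each of them by an
element of $F_{r-\ell-1}$. So $[\alpha]$ and $[\beta]$ are represented by the
outer terms of
$$
\phi\big(H\circ(\up\down\,c_f\,\ob a)\big)=H\circ(c_f\,c_f\,\ob a)
=\phi\big(H\circ(c_f\,\up\down\ob a)\big),
$$
and these equalities hold by the interchange law.
\end{proof}

\section{Representations}

In this section $\kk=\Z$, and all diagrams and shapes in a linear combination
have the same type $\ob a\to\ob b$.

\subsection{Evaluation at a matrix}
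Let $V=\Q^n$, and let $V(\ob a)$ be the tensor product with a factor $V$ for each
$\up$ and a factor $V^*$ for each $\down$ of $\ob a$. Given $X\in\End(V)$, let
$c$ act by coevaluation, $d$ by evaluation, $s$ and $t$ by flips, and $x$ by
$X$. A diagram $D$ then defines a linear map $D(X):V(\ob a)\to V(\ob b)$.

A matrix entry of $D(X)$ is specified by labelling each endpoint with a basis
vector of $V$, and it is a product with one factor for each strand. A bubble
with $k$ dots contributes $\tr X^k$. A strand with $k$ dots that goes from the
label $v$ to the label $v'$ contributes the coefficient of $v'$ in $X^kv$. Hence
$D(X)$ depends only on the shape $S$ of $D$, and we also denote it by $S(X)$.
The following fact is well known in invariant theory (cf.\ \cite{Pr}).

\begin{lemma}\label{classical}
Suppose that a finite sum $\sum_S\lambda_SS(X)$ with $\lambda_S\in\Z$ vanishes
for all $n$ and all $X$. Then every $\lambda_S$ is zero.
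\end{lemma}

\begin{proof}
Collect terms to write the sum as
$\sum_TP_T(n,\tr X,\dots,\tr X^N)\,T(X)$, where $T$ runs over shapes without
bubbles, and the $\lambda_S$ are the coefficients of the polynomials
$P_T\in\Z[y_0,\dots,y_N]$. Fix $T$, and let its strands have $k_1,\dots,k_m$
dots. For $q\geq N$ and $z_1,\dots,z_q\in\Q$, take $X$ to be the direct sum of
$\operatorname{diag}(z_1,\dots,z_q)$ and the nilpotent Jordan blocks
$$
v_{i,0}\mapsto v_{i,1}\mapsto\cdots\mapsto v_{i,k_i}\mapsto 0
\qquad(i=1,\dots,m).
$$
Label the start of the $i$th strand of $T$ by $v_{i,0}$ and its end by
$v_{i,k_i}$. The corresponding matrix entry is $1$ for $T(X)$, and is $0$ for
every other shape without bubbles. Therefore
$$
\textstyle
P_T\big(n,\sum_jz_j,\dots,\sum_jz_j^N\big)=0,\qquad n=q+\sum_i(k_i+1).
$$
The first $N$ power sums in $q\geq N$ variables are algebraically independent
over $\Q$. So $P_T(n,y_1,\dots,y_N)=0$ for all large $n$, and $P_T=0$.
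\end{proof}

\subsection{\boldmath A filtered representation of $\AOB$}
Let $\g=\mathfrak{gl}_n(\Q)$, with matrix units $e_{i,j}$, and put
$\Omega:=\sum_{i,j}e_{i,j}\otimes e_{j,i}$. We recall the usual right action of
$\AOB$ on $\g$-modules, as described in \cite[\S1]{BCNR}. The word $\ob a$ sends
$M$ to $M\otimes V(\ob a)$. The generators $c,d,s,t$ act as above on the factors
$V$ and $V^*$, and $x$ acts on $M\otimes V$ by $\Omega$. All of these maps are
$\g$-linear and natural in $M$. The relations \eqref{zigzag}--\eqref{inverse}
hold for vector spaces. On $M\otimes V\otimes V$, the morphisms $x\up$, $\up x$
and $s$ act by $\Omega_{12}$, $\Omega_{13}+\Omega_{23}$ and the flip
$\Omega_{23}$. So \eqref{hecke} is the evident identity
$(\Omega_{13}+\Omega_{23})\Omega_{23}=\Omega_{23}\Omega_{12}+1$.

\begin{lemma}\label{symbol}
Suppose that $\sum_D\lambda_DD=0$ in $\AOB$, where the diagrams $D$ have degree
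at most $r$. Then $\sum_{\deg D=r}\lambda_DD(X)=0$ for all $n$ and all $X$.
\end{lemma}

\begin{proof}
Take $M$ to be the enveloping algebra $U=U(\g)$, with its standard filtration.
Every layer acts as left multiplication by a matrix with entries in $U$. For an
undotted layer the entries are scalars. For $\ob v\,x\,\ob w$ the matrix is
\begin{equation}\label{dot}
\textstyle
\sum_{i,j}e_{i,j}\otimes\big(1_{V(\ob v)}\otimes e_{j,i}\otimes1_{V(\ob w)}\big)
+(\text{a matrix of scalars}),
\end{equation}
where the second term comes from the action of $e_{i,j}$ on $V(\ob v)$. Thus a
diagram $D$ acts by a matrix $\Psi(D)$ with entries in $U_{\leq\deg D}$.
Applying the given relation to $1\otimes V(\ob a)$ shows that
$\sum_D\lambda_D\Psi(D)=0$.

By the Poincar\'e--Birkhoff--Witt theorem, $\gr U$ is the polynomial algebra on
the $e_{i,j}$. So there is a homomorphism $\gr U\to\Q$ with
$e_{i,j}\mapsto X_{j,i}$. It sends the degree one part of \eqref{dot} to
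$1_{V(\ob v)}\otimes X\otimes1_{V(\ob w)}$. Now project the entries of $\Psi(D)$
to $U_{\leq r}/U_{\leq r-1}$ and apply this homomorphism. The result is $D(X)$
if $\deg D=r$, and zero if $\deg D<r$.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem~\ref{affine}}
The $D_S$ span by Corollary~\ref{straighten}. The defining relations have
integer coefficients, so the category over $\kk$ is obtained from the category
over $\Z$ by applying $\kk\otimes_\Z-$. It is therefore enough to prove linear
independence over $\Z$. Given a non-trivial relation $\sum_S\lambda_SD_S=0$, let
$r$ be the largest degree of a shape with $\lambda_S\neq0$. Lemma~\ref{symbol}
gives $\sum_{\deg S=r}\lambda_SS(X)=0$ for all $n$ and $X$, which contradicts
Lemma~\ref{classical}.\qed

\subsection{Proof of Theorem~\ref{cyclotomic}}\label{final}
For each non-reduced shape $S$, choose a diagram $G_S$ such that
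$\overline{G_S}$ has shape $S$, and put $E_S:=\phi(G_S)$. By Lemma~\ref{key},
the $E_S$ with $\deg S=r$ span $I_r$ modulo $I_{r-1}$. By induction on $r$, the
$E_S$ span $\I(\ob a,\ob b)$.

By Theorem~\ref{affine}, the $D_S$ for reduced $S$ and the $\overline{G_S}$ for
non-reduced $S$ together form a basis of $\Hom_{\AOB}(\ob a,\ob b)$. By
\eqref{leading} and Corollary~\ref{straighten}, replacing each $\overline{G_S}$
by $E_S$ is a unitriangular change with respect to degree. Hence
$$
\{D_S\mid S\text{ reduced}\}\cup\{E_S\mid S\text{ not reduced}\}
$$
is also a basis. Its second part spans $\I(\ob a,\ob b)$, so its first part maps
to a basis of the quotient.\qed

\subsection{The specialized and graded categories}
The other forms of the basis theorem in \cite{BCNR} follow at once. Let
$\Delta_k:=d\circ t\circ c_{u^{k-1}}$ be the clockwise bubble with $k-1$ dots.
Choose a diagram for each shape without bubbles, and obtain the remaining $D_S$
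by placing monomials in the $\Delta_k$ to the left of these. Then the theorems
say that the morphism spaces of $\AOB$ and $\OB^f$ are free over
$\kk[\Delta_1,\Delta_2,\dots]$ and $\kk[\Delta_1,\dots,\Delta_\ell]$, with bases
indexed by the shapes without bubbles and the reduced shapes without bubbles,
respectively. These bases persist when the $\Delta_k$ are specialized to
arbitrary scalars.

Finally, let $\GOB$ be the $\kk$-linearization of the category of shapes under
gluing, and let $\GOB^\ell$ be its quotient by the span of the non-reduced
shapes. Corollary~\ref{straighten} and Theorem~\ref{affine} give
$\gr\AOB\cong\GOB$. The members of degree at most $r$ of the basis in
\S\ref{final} span $F_r$, so this isomorphism induces
$\gr\OB^f\cong\GOB^\ell$.

\begin{thebibliography}{BCNR}

\bibitem[Al]{Al}
C.~Alleaume,
Rewriting in higher dimensional linear categories and application to the affine
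oriented Brauer category,
{\em J. Pure Appl. Algebra} {\bf 222} (2018), 636--673; arXiv:1603.02592.

\bibitem[BS]{BS}
S.~Barbier and L.~Schelstraete,
Monoidal Gr\"obner systems and categories of affine Brauer type,
arXiv:2609.25159.

\bibitem[Be]{Be}
G.~M.~Bergman,
The diamond lemma for ring theory,
{\em Adv. Math.} {\bf 29} (1978), 178--218.

\bibitem[BCK]{BCK}
J.~Brundan, J.~Comes and J.~R.~Kujawa,
A basis theorem for the degenerate affine oriented Brauer--Clifford
supercategory,
{\em Canad. J. Math.} {\bf 71} (2019), 1061--1101; arXiv:1706.09999.

\bibitem[BCNR]{BCNR}
J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds,
A basis theorem for the affine oriented Brauer category and its cyclotomic
quotients,
{\em Quantum Topol.} {\bf 8} (2017), 75--112; arXiv:1404.6574.

\bibitem[BSW1]{BSW1}
J.~Brundan, A.~Savage and B.~Webster,
The degenerate Heisenberg category and its Grothendieck ring,
arXiv:1812.03255.

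\bibitem[BSW2]{BSW2}
J.~Brundan, A.~Savage and B.~Webster,
Foundations of Frobenius Heisenberg categories,
arXiv:2007.01642.

\bibitem[GRSS]{GRSS}
M.~Gao, H.~Rui, L.~Song and Y.~Su,
A proof of Comes--Kujawa's conjecture,
arXiv:1801.09071.

\bibitem[KL]{KL}
G.~M.~Kelly and M.~L.~Laplaza,
Coherence for compact closed categories,
{\em J. Pure Appl. Algebra} {\bf 19} (1980), 193--213.

\bibitem[Kle]{Kl}
A.~Kleshchev,
{\em Linear and Projective Representations of Symmetric Groups},
Cambridge University Press, 2005.

\bibitem[Pr]{Pr}
C.~Procesi,
The invariant theory of $n\times n$ matrices,
{\em Adv. Math.} {\bf 19} (1976), 306--381.

\bibitem[Se]{Se}
P.~Selinger,
A survey of graphical languages for monoidal categories,
in {\em New Structures for Physics}, Lecture Notes in Phys. {\bf 813},
Springer, 2011, 289--355; arXiv:0908.3347.

\end{thebibliography}

\end{document}
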